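\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}


\title[Convergence and positivity of Schur indices]{On the conjectural convergence and positivity of Schur indices of quivers}
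\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur indices of C\'ordova--Gaiotto--Shao are infinite sums built from the
Donaldson--Thomas series of a quiver. They are conjectured to converge for
$0<|q|<1$, to be invariant under mutation and to define a positive definite form.
We prove these three statements for every quiver with a reddening sequence and
all elements of its quantum upper cluster algebra. On the quantum cluster
algebra, we also show that the form comes from a twisted trace.
\end{abstract}

\maketitle

\section{Introduction}

The Donaldson--Thomas series of a quiver \cite{KS08, Keller11}, known in physics
as the spectrum generator, is an element $S$ of a completed quantum torus.
Building on \cite{CNV10}, C\'ordova--Shao \cite{CS16} and C\'ordova--Gaiotto--Shao
\cite{CGS16} proposed to compute the Schur indices of four-dimensional
$\mathcal{N}=2$ theories by pairing the coefficients of series of the form $fS$.
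Gaiotto--Teschner \cite{GT24} and Ambrosino--Gaiotto \cite{AG25} use these indices
to quantize complex cluster varieties, in parallel with Fock--Goncharov's
quantization of the positive part \cite{FG09}.

This program rests on the conjecture that the sums converge for $0<|q|<1$, do not
depend on the seed and yield a positive definite form. In this note, we prove the
conjecture for all quivers with a reddening sequence (Theorem~\ref{thm:main}).
In particular, it holds whenever there is a chamber with finitely many BPS
hypermultiplets and no other BPS states. We then construct the associated
positive twisted trace on the quantum cluster algebra and explain what is missing
in order to treat the upper cluster algebra as well.

Our starting point is the method used by Cao--Keller \cite{CK22} for open
Richardson varieties. By a theorem of Qin \cite{Qin24}, a reddening sequence forces
a suitable family of pointed elements to span the upper cluster algebra, so that
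a linear property of the family extends to the whole algebra. For Cao--Keller, the
property is regularity on the variety. For us, it is that the powers of $q$
occurring in $fS$ are bounded below. We then use the reddening sequence a second
time, to show that $fS$ is a fixed vector of a compact operator which depends
holomorphically on $q$. This turns the formal bound into an estimate on the
whole disc.

Let us indicate the closest earlier work.
\begin{itemize}
\item[-] Many indices are computed explicitly in \cite{CS16, CGS16, AG25}. Positive
twisted traces on generalized $q$-Weyl algebras were studied by Klyuev
\cite{Klyuev22}. We know of no convergence theorem in the literature for general
quivers with a reddening sequence.
\item[-] Our pointed family is the common triangular basis in the sense of
\cite{Qin17}. Its existence for all seeds with a reddening sequence is a recent
theorem of Fei--Liu \cite{FeiLiu26}, who obtain it from a mutation-invariant
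lattice. We claim no novelty for it, but we include a proof of the precise form
we need.
\item[-] The mutation rules for $S$ and $fS$ appear in \cite{KS08, AG25}. The
entries of our mutation matrices are tetrahedron indices in the sense of
\cite{DGG13, Garoufalidis16}.
\end{itemize}

\section{Seeds and the spectrum generator}
\label{s:seeds}

Let $\Ga$ be a lattice with an integral skew-symmetric form $\pr{\,}{\,}$, possibly
degenerate. The quantum torus $\ct$ is the $\Z[q^{\pm1}]$-algebra with basis $X^a$,
$a\in\Ga$, and product $X^aX^b=q^{\pr{a}{b}}X^{a+b}$. A {\em seed} is a linearly
independent family $t=(\ga_1,\dots,\ga_n)$ in $\Ga$. Its quiver has
$[\pr{\ga_i}{\ga_j}]_+$ arrows from $i$ to $j$, where $[x]_+=\max(x,0)$. For
example, a basis of $\Z^2$ with $\pr{\ga_1}{\ga_2}=1$ is a seed of type $A_2$.

A {\em series} is a formal sum $v=\sum_a v_aX^a$ with $v_a\in\Z((q))$. We write
$\cl$ for the set of series with all coefficients in $\Z[[q]]$. Put
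$C=C_t=\sum_i\N\ga_i$. The series supported in a finite union of translates of $C$
form a ring $\widehat{\ct}_t$. A series is {\em pointed at $a$} if it is supported
in $a+C$ and $v_a=1$. A Laurent polynomial in $q$ is {\em symmetric} if it is
invariant under $q\mapsto q^{-1}$. With $(q^2)_m=\prod_{j=1}^m(1-q^{2j})$, the
quantum dilogarithm and its inverse are
\[
E(y)=\prod_{j\geq0}(1+q^{2j+1}y)^{-1}=\sum_{m\geq 0}\frac{(-q)^m y^m}{(q^2)_m},
\qquad E(y)^{-1}=\sum_{m\geq 0}\frac{q^{m^2}y^m}{(q^2)_m}.
\]

\subsection{Mutation} Fix an index $k$ and put $\ga=\ga_k$, $y=X^\ga$ and
$\kappa=\kappa(a)=\pr{a}{\ga}$. A {\em line} is a coset of $\Z\ga$. For
$p=\sum p_jy^j$, put $X^a[p]=\sum p_jX^{a+j\ga}$. Then
\begin{equation}\label{eq:line}
g(y)\,X^a[p]=X^a[g(q^{-\kappa}y)\,p],\qquad X^a[p]\,g(y)=X^a[p\,g(q^{\kappa}y)].
\end{equation}
For $r\geq0$, the polynomial
\[
B_r(y)=E(q^ry)/E(q^{-r}y)=\prod_{j=1}^r(1+q^{2j-1-r}y)=y^rB_r(y^{-1})
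\]
has symmetric coefficients. Define
\[
\theta_a=X^a[B_{[-\kappa]_+}(y)],\qquad \theta'_a=X^a[B_{[\kappa]_+}(y^{-1})].
\]
From \eqref{eq:line}, we get
\begin{equation}\label{eq:thetaE}
\theta_a\,E(y)=X^a[E(q^{|\kappa|}y)],\qquad
\theta'_a\,E(y^{-1})=X^a[E(q^{|\kappa|}y^{-1})].
\end{equation}
Both series lie in $X^a+q\cl$.

For a sign $\eps$, the {\em tropical mutation} is the bijection
$\phi(a)=a+[\eps\kappa(a)]_+\ga$ of $\Ga$. The {\em mutated seed} $t'=\mu^\eps_kt$
has $\ga'_k=-\ga$ and $\ga'_j=\phi(\ga_j)$ for $j\neq k$. A series is {\em regular}
if its part on each line is a finite linear combination of the $\theta_a$. We
define its mutation $\mu=\mu^\eps_k$ line by line through
$\mu(\theta_a)=\theta'_{\phi(a)}$.

By \eqref{eq:line}, a Laurent polynomial $f$ is regular if and only if
$E(y)^{-1}fE(y)$ is a Laurent polynomial, and then
\[
\mu^+_k(f)=E(y)^{-1}fE(y),\qquad \mu^-_k(f)=E(y^{-1})fE(y^{-1})^{-1}.
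\]
So products of regular Laurent polynomials are regular, and $\mu$ is multiplicative
on them. The same holds for regular elements of $\widehat{\ct}_t$, since only
finitely many pairs of lines contribute to a given line of a product. The mutation
$\mu_k^-$ is $\mu^+_k$ followed by the isometry $a\mapsto a-\kappa(a)\ga$, and
$\mu_k^{-\eps}$ inverts $\mu_k^\eps$.

The {\em quantum upper cluster algebra} $\cu=\cu(t)$ consists of the $f\in\ct$
which can be mutated along every sequence of indices. This definition covers both
the algebras of \cite{BZ05} attached to quivers and the rings of functions on
quantum cluster Poisson varieties.

\subsection{Cluster monomials} We call $t$ {\em framed} if there are $\om_i\in\Ga$
with $\pr{\om_i}{\ga_j}=\delta_{ij}$. Then $t$ gives a quantum seed in the sense of
\cite{BZ05}, with mutable variables $X^{\om_i}$. All its mutations are framed as well.
A vector $a$ is {\em dominant} if $\pr{a}{\ga_i}\geq0$ for all $i$. The {\em cluster
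monomials} are the elements obtained by mutation from the $X^a$, where $a$ is
dominant for some seed.

If $t$ is not framed, we embed $\Ga$ in $\tilde\Ga=\Ga\oplus\bigoplus_i\Z\om_i$
and extend the form so that $\pr{\om_i}{\ga_j}=\delta_{ij}$. Mutations preserve the
cosets of $\Ga$, so $\cu$ is the part of the upper cluster algebra of $\tilde\Ga$
supported in $\Ga$. If the $\ga_i$ are not part of a basis of $\Ga$, the extended form
takes values in $\frac1h\Z$ for some $h$, and we adjoin $q^{1/h}$ in order to
multiply in $\tilde\Ga$. All pairings with the $\ga_i$ remain integral, so that
mutation and multiplication by the series $S$ below involve only integral powers
of $q$. We write $\ca\subseteq\cu$ for the set of elements of $\cu$ which lie in the
algebra generated by the cluster monomials of $\tilde\Ga$. In the framed case, we take
$\tilde\Ga=\Ga$, and $\ca$ is the quantum cluster algebra.

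\subsection{Reddening sequences} Let $k_1,\dots,k_N$ be a sequence of indices and
$t_0=t$. Write the $k_j$th vector of $t_{j-1}$ as $\eps_j\alpha_j$ with
$\alpha_j\in C$ and put $t_j=\mu^{\eps_j}_{k_j}t_{j-1}$. This is possible by the
sign coherence of $c$-vectors \cite{DWZ10}. The sequence is {\em reddening} if
$t_N$ is a permutation of $(-\ga_1,\dots,-\ga_n)$, cf.~\cite{Keller11, Muller16}.
Then $C_{t_N}=-C$, and the {\em spectrum generator} is
\[
S=S_t=E(X^{\alpha_1})^{\eps_1}\cdots E(X^{\alpha_N})^{\eps_N}.
\]
It does not depend on the sequence \cite{Keller11}; see also
section~\ref{ss:S}. Its coefficients are rational functions of $q$ without poles in
$0<|q|<1$.

The composed mutation $\cu(t)\to\cu(t_N)$ is $f\mapsto f^\sharp=S^{-1}fS$. We write
$\Phi$ for the composed tropical mutation. Let $\iota$ be the automorphism
$X^a\mapsto X^{-a}$. It identifies $\cu(t_N)$ with $\cu(t)$, so
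$\rho(f)=\iota(f^\sharp)$ defines an automorphism of $\cu$. It preserves $\ca$,
permutes the cluster monomials and satisfies
\begin{equation}\label{eq:rho}
fS=S\,\iota(\rho(f)).
\end{equation}

We will use the following known results.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[a)] {\rm(\cite{BZ05, DWZ10, Tran11}, cf.~\cite{Qin17})} Let $t$ be framed. Each
cluster monomial $z$ lies in $\cu(t)$ and is pointed at some $a$. For each mutation,
$\mu(z)$ is pointed at $\phi(a)$ with respect to the mutated seed.
\item[b)] {\rm(\cite{Muller16})} If $t$ has a reddening sequence, so does each
mutation of $t$.
\end{itemize}
\end{theorem}

Reddening sequences exist for acyclic quivers, for the quivers of marked surfaces
other than once-punctured closed ones \cite{Mills17}, for moduli of
$PGL_m$-local systems on admissible surfaces \cite{GS18} and for M\'enard's quivers
of open Richardson varieties \cite{CK22}.

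\section{Schur indices and the conjecture}
\label{s:conjecture}

Let $t$ be a seed with a reddening sequence. Let $\Ga^0$ be the radical of the form,
$d$ the rank of $\Ga/\Ga^0$ and $\chi$ a unitary character of $\Ga^0$. The {\em Schur
index} of $f,g\in\cu$ is the sum
\begin{equation}\label{eq:index}
I_t(f,g)=(q^2)_\infty^{\,d}\sum_{b-a\in\Ga^0}\chi(b-a)\,(fS)_a\,(gS)_b.
\end{equation}
A priori, it is not even a formal series in $q$.

For example, in type $A_2$ the sequence $(1,2)$ gives $S=E(X^{\ga_1})E(X^{\ga_2})$ and
\[
I_t(1,1)=(q^2)^2_\infty\sum_{l,m\geq0}\frac{q^{2(l+m+lm)}}{(q^2)_l^2\,(q^2)_m^2},
\]
which visibly converges. The sequence $(2,1,2)$ expresses the same series $S$ as
$E(X^{\ga_2})E(X^{\ga_1+\ga_2})E(X^{\ga_1})$. Here the coefficient of
$X^{m\ga_1+m\ga_2}$ contains the term $q^{2m-m^2}/(q^2)_m^2$, which grows very fast
and has to cancel against others. For a general quiver, no expression free of such
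cancellations is known.

Now let $q$ be a real number with $0<|q|<1$. Let $\cu_q$ and $\ca_q$ be the complex
spans of the specializations of $\cu$ and $\ca$ at $q$. Extend $\chi$ to a unitary
character of $\Ga$. Then $\pi(X^a)=\chi(a)X^{a+\Ga^0}$ defines an algebra morphism to the
complex quantum torus of $\Ga/\Ga^0$. The algebra of line defects with flavor
parameter $\chi$ is $\pi(\cu_q)$. Put $H(f,g)=I_t(\bar f,g)$, where $\bar f$ is
obtained by complex conjugation of the coefficients.

\begin{conjecture}[\cite{CS16, CGS16, GT24, AG25}]\label{conj}
\begin{itemize}
\item[a)] The sums $I_t(f,g)$ are Laurent series in $q$ and converge for $0<|q|<1$.
\item[b)] They are invariant under mutation.
\item[c)] For real $q$, the form $H$ is positive definite on $\pi(\cu_q)$, and the
vectors $\pi(fS)$ are dense in $\ell^2(\Ga/\Ga^0)$.
\end{itemize}
\end{conjecture}

These expectations are collected in sections~1 and~2 of \cite{AG25}, where they are
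formulated for the quivers of $\mathcal{N}=2$ theories. We will not assume that the
quiver comes from such a theory.

\section{A pointed spanning family}
\label{s:family}

In this section, $t$ is framed and has a reddening sequence.

\subsection{The spectrum generator under mutation}\label{ss:S}
Suppose that $-a$ is dominant for $t$. Then $a$ is dominant for $t_N$, so that
$Z_a=SX^aS^{-1}$ is a cluster monomial pointed at $a$. Since $Z_a^\sharp=X^a$, we have
$\Phi(a)=a$ by Theorem~\ref{thm:known}. If $z$ is any cluster monomial pointed at $a$,
then $z^\sharp=S^{-1}zS$ is supported both in $a+C$ and in $\Phi(a)-C$. Thus $z=Z_a$.

In particular, $SX^{-\om_i}S^{-1}$ does not depend on the reddening sequence.
Neither does $S$, because a series supported in $C$ which commutes with all
$X^{\om_i}$ is constant.

\begin{proposition}\label{prop:G}
Let $t'=\mu_k^\eps t$. The series $G=S_tE(y)^{-1}$ is regular, and we have
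$S_{t'}=\mu(G)E(y^{-1})$.
\end{proposition}

\begin{proof}
We may assume $\eps=+$. Put $G'=S_{t'}E(y^{-1})^{-1}$. The cones $C_t$ and $C_{t'}$ lie in
the union of the lines $\sum_{j\neq k}m_j\ga_j+\Z\ga$, where $m\in\N^{n-1}$. A subscript
$m$ will denote the part of a series on such a line.

Let $z$ be a cluster monomial pointed at $a$. Its part on the line through $a$ has
the form $\sum_{j\geq0}c_j\theta_{a+j\ga}$ with $c_0=1$. Since $\mu(z)$ is pointed at
$\phi(a)$ and $\ga'_k=-\ga$, we have $c_j=0$ for $j>0$. So this part is $\theta_a$.

Apply this to $Z_{-\om_k}$. The identity $SX^{-\om_k}=Z_{-\om_k}S$ gives
\[
S_0X^{-\om_k}=\theta_{-\om_k}S_0=E(y)X^{-\om_k}E(y)^{-1}S_0.
\]
Hence $S_0=E(y)$ and $G_0=1$. The same argument for $t'$ gives $G'_0=1$.

Now let $j\neq k$ and $F_j=X^{\om_j}Z_{-\om_j}\in\cu$. By the above, $F_{j,0}=1$. The
monomial $X^{\om_j}$ commutes with $y$ and is fixed by $\mu$. The cluster monomial
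$\mu(Z_{-\om_j})$ is pointed at $-\om_j$, and $\om_j$ is dominant for $t'$. So it equals
$S_{t'}X^{-\om_j}S_{t'}^{-1}$ by section~\ref{ss:S}. Therefore
\[
X^{\om_j}GX^{-\om_j}=F_jG,\qquad X^{\om_j}G'X^{-\om_j}=\mu(F_j)G'.
\]
On the line indexed by $m$, these identities read
\[
(q^{2m_j}-1)G_m=\sum_{0\neq l\leq m}F_{j,l}\,G_{m-l},\qquad
(q^{2m_j}-1)G'_m=\sum_{0\neq l\leq m}\mu(F_{j,l})\,G'_{m-l}.
\]
For $m\neq0$, choose $j$ with $m_j>0$. By induction on $m$, we find that $G_m$ is
regular and $\mu(G_m)=G'_m$.
\end{proof}

\subsection{The family} The group $\Z((q))$ is the direct sum of $q\Z[[q]]$ and the
group of symmetric Laurent polynomials. By recursion along $a+C$, there is therefore a
unique series $L_a=L_a^t$ pointed at $a$ whose coefficients are symmetric Laurent
polynomials and which satisfies
\[
L_aS\in X^a+q\cl.
\]

\begin{theorem}[cf.~\cite{FeiLiu26, Qin24}]\label{thm:basis}
\begin{itemize}
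\item[a)] We have $\Phi(a)\in a+C$ for all $a\in\Ga$.
\item[b)] The $L_a$ form a basis of $\cu$ over $\Z[q^{\pm1}]$. In particular, for each
$f\in\cu$, there is an integer $e$ such that $q^efS\in\cl$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that for $t'=\mu^\eps_kt$, the series $L^t_a$ is regular and
$\mu(L^t_a)=L^{t'}_{\phi(a)}$. Put
\[
D(a)=\{b\in a+C_t \mid \phi(b)\in\phi(a)+C_{t'}\}.
\]
This set meets each line in a finite set, and $b\in D(a)$ implies $D(b)\subseteq D(a)$.

Let $z=\sum c_b\theta_b$ be regular. On a given line, ordered by $\ga$, the first $b$
with $c_b\neq0$ lies in $\supp z$, and the last one has $\phi(b)\in\supp\mu(z)$. Since
$\ga\in C_t$ and $-\ga\in C_{t'}$, it follows that if $\supp z\subseteq a+C_t$ and
$\supp\mu(z)\subseteq\phi(a)+C_{t'}$, then only elements of $D(a)$ occur in $z$. By
Proposition~\ref{prop:G}, this applies to $\theta_bG$, with $b$ in place of $a$. So
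$\theta_bG-\theta_b$ is a combination of the $\theta_{b'}$ with
$b'\in D(b)\setminus\{b\}$.

By recursion along $D(a)$, we can thus find symmetric Laurent polynomials $p_b$ such
that $z=\theta_a+\sum_{b\in D(a)\setminus\{a\}}p_b\theta_b$ satisfies
\[
zG=\theta_a+\sum_{b\in D(a)\setminus\{a\}}c_b\theta_b\quad\text{with } c_b\in q\Z[[q]].
\]
By \eqref{eq:thetaE} and Proposition~\ref{prop:G}, we get
\[
zS_t=zG\,E(y)\in X^a+q\cl,\qquad
\mu(z)S_{t'}=\mu(zG)E(y^{-1})\in X^{\phi(a)}+q\cl.
\]
The series $z$ and $\mu(z)$ are pointed and have symmetric coefficients. Hence
$z=L^t_a$ and $\mu(z)=L^{t'}_{\phi(a)}$.

Now mutate $L_a$ along the reddening sequence. On each line, the $j$th step is
multiplication by a power series in $X^{\alpha_j}$, so the support stays in $a+C$. The
result $L^{t_N}_{\Phi(a)}$ is pointed at $\Phi(a)$ for the cone $-C$. This proves a) and
shows that the result is supported in the finite set $(a+C)\cap(\Phi(a)-C)$. Mutating
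back, we see that $L_a$ is a Laurent polynomial. Since all its mutations are of the same
kind, we have $L_a\in\cu$.

The $L_a$ are pointed, hence linearly independent. Each $f\in\cu$ has a unique,
possibly infinite, expansion $f=\sum c_aL_a$ in $\widehat{\ct}_t$. Here
$c_a\in\Z[q^{\pm1}]$, and $c_a\neq0$ implies $a\in\supp f+C$. Inverting the unitriangular
system constructed above, we obtain
\[
\theta_b=\sum_{a\in D(b)}m_{b,a}L^t_a,\qquad
\theta'_{\phi(b)}=\sum_{a\in D(b)}m_{b,a}L^{t'}_{\phi(a)}
\]
with the same coefficients $m_{b,a}$. As $f$ is a finite combination of the $\theta_b$,
the coefficient of $L^{t'}_{\phi(a)}$ in $\mu(f)$ is again $c_a$. Iterating, we find that
$c_a\neq0$ implies $\Phi(a)\in\supp f^\sharp-C$. By a), the element $a$ then belongs to
the finite set $(\supp f+C)\cap(\supp f^\sharp-C)$. So the expansion is finite.
\end{proof}

\section{Convergence and positivity}
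\label{s:main}

Let $t$ be a seed with a reddening sequence. Let $|\cdot|$ be the $\ell^1$-norm for
a basis of $\tilde\Ga\otimes\R$ which contains the $\ga_i$. It is additive on $C$.

\subsection{Mutation matrices} Consider matrices $A=(A_{b,a})$ indexed by the lattice,
with entries holomorphic in $|q|<1$. Let $\psi$ be a Lipschitz bijection of the lattice.
We say that $A$ {\em follows} $\psi$ if there is $\delta>0$ such that for each $s<1$,
there is $M$ with
\[
|A_{b,a}(q)|\leq M|q|^{\delta|b-\psi(a)|}\quad\text{for all } a,b \text{ and } |q|\leq s.
\]
Then $A_{b,a}$ vanishes at $q=0$ to order at least $\delta|b-\psi(a)|$. So $A$ and its
transpose act on $\Z((q))$-multiples of elements of $\cl$, by $q$-adically convergent
sums. If a sum of holomorphic functions converges both $q$-adically and uniformly for
$|q|\leq s$, the two limits agree by Weierstrass's theorem. We will use this without
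further comment.

If $A$ follows $\psi$ and $A'$ follows $\psi'$, then $A'A$ follows $\psi'\psi$. Indeed,
choose $\delta$ and $M$ valid for both and a Lipschitz constant $\lambda\geq1$ for
$\psi'$. Then
\[
|A'_{c,b}A_{b,a}|\leq M^2\,|q|^{\delta|c-\psi'\psi(a)|/2\lambda}\,s^{\delta|b-\psi(a)|/2},
\]
and it suffices to sum over $b$.

For $r\geq0$, expand $J_r(y)=E(q^ry^{-1})/E(q^ry)=\sum_{j\in\Z}J_{r,j}\,y^j$, so that
\begin{equation}\label{eq:J}
J_{r,j}=\sum_{l-m=j}\frac{(-1)^m\,q^{l^2+m+r(l+m)}}{(q^2)_l\,(q^2)_m}.
\end{equation}
To a mutation $t'=\mu_k^\eps t$, we attach the matrix $V$ given by
$V(X^a)=X^{\phi(a)}[J_{|\kappa(a)|}(y)]$.

\begin{lemma}\label{lem:V}
The matrix $V$ follows $\phi$ and satisfies $V^TV=1$. For $f\in\cu$, we have
$V(fS_t)=\mu(f)S_{t'}$.
\end{lemma}

\begin{proof}
For $|q|\leq s$, we have $|(q^2)_m|\geq(s^2)_\infty>0$. So \eqref{eq:J} gives
$|J_{r,j}(q)|\leq M|q|^{|j|}$ with $M$ independent of $r$ and $j$. This is the first
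claim. On each line, $V$ is a translation followed by multiplication by $J_r(y)$, and
$J_r(y^{-1})J_r(y)=1$. This gives the second claim.

By \eqref{eq:thetaE}, the matrix $V$ takes $\theta_aE(y)$ to
$\theta'_{\phi(a)}E(y^{-1})$. By Proposition~\ref{prop:G}, applied in $\tilde\Ga$, the
series $fG$ is regular. Hence $V$ takes $fS_t=fG\,E(y)$ to
$\mu(fG)E(y^{-1})=\mu(f)S_{t'}$.
\end{proof}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for each seed with a reddening sequence. More precisely:
\begin{itemize}
\item[a)] There is $\eta>0$ with the following property. For each $f\in\cu$, there is
an integer $e$ such that for each $s<1$, there is $M$ with
\[
|(fS)_a(q)|\leq M|q|^{\eta|a|-e}\quad\text{for all } a\in\Ga \text{ and } 0<|q|\leq s.
\]
Thus \eqref{eq:index} converges $q$-adically, and it converges absolutely and locally
uniformly for complex $q$ with $0<|q|<1$.
\item[b)] For $t'=\mu^\eps_kt$, we have $I_{t'}(\mu(f),\mu(g))=I_t(f,g)$.
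\item[c)] For real $q$ with $0<|q|<1$ and each unitary $\chi$, we have $H(f,f)\geq0$ for
$f\in\cu_q$, with equality if and only if $\pi(f)=0$. The vectors $\pi(fS)$,
$f\in\ca_q$, are dense in $\ell^2(\Ga/\Ga^0)$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem does not cover quivers without a reddening sequence, such as that of the
once-punctured torus. Nor does it compare \eqref{eq:index} with indices defined through
gauge theory or vertex algebras.
\end{remark}

\begin{proof}[Proof of the theorem]
a) Replacing $\Ga$ by $\tilde\Ga$, we may assume that $t$ is framed. By
Theorem~\ref{thm:basis}, we may multiply $f$ by a power of $q$ so that $v=fS$ lies in
$\cl$. Each $v_a$ is then holomorphic in $|q|<1$.

Let $W$ be the product of the matrices $V$ along the reddening sequence. By
Lemma~\ref{lem:V}, it follows $\Phi$, with some exponent $\delta$. Moreover, $W^TW=1$
and $Wv=f^\sharp S_{t_N}$. Thus $v$ and $Wv$ are supported in
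\[
\Sigma=\supp f+C\quad\text{and}\quad\Sigma'=\supp f^\sharp-C,
\]
respectively. The identity $v=W^TWv$ therefore becomes
\begin{equation}\label{eq:fixed}
v_{a'}=\sum_{a\in\Sigma}K_{a',a}\,v_a\quad(a'\in\Sigma),\qquad\text{where }
K_{a',a}=\sum_{b\in\Sigma'}W_{b,a'}W_{b,a}.
\end{equation}

Let $a\in\Sigma$ and $b\in\Sigma'$. Write $a=a_0+c_1$ and $b=b_0-c_2$, with
$a_0\in\supp f$, $b_0\in\supp f^\sharp$ and $c_1,c_2\in C$. By Theorem~\ref{thm:basis}~a),
we have $\Phi(a)=a+c_3$ with $c_3\in C$. Hence
\[
|b-\Phi(a)|\geq|c_1|+|c_2|+|c_3|-|a_0-b_0|\geq|a|-m_0
\]
for a constant $m_0$ depending only on $f$. If $|a'|\geq4m_0$, it follows that
\[
|b-\Phi(a)|+|b-\Phi(a')|\geq\tfrac14(|a|+|a'|)+\tfrac12|b-\Phi(a)|.
\]
Put $\eta=\delta/4$ and fix $s<1$. Summing over $b$, we find $M_1$ such that
\begin{equation}\label{eq:K}
|K_{a',a}(q)|\leq M_1|q|^{\eta(|a|+|a'|)}\quad\text{for }|a'|\geq4m_0,\ |q|\leq s.
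\end{equation}

Choose $R>4m_0$ so large that $M_1\sum_{a}s^{\eta(|a|+R)}\leq1/2$. Decompose
$v=v^0+v^\infty$ according to whether $|a|<R$ or $|a|\geq R$. Then \eqref{eq:fixed} gives
\[
v^\infty=K^0v^0+K^\infty v^\infty,
\]
where $K^0$ and $K^\infty$ are the corresponding blocks of $K$. By \eqref{eq:K}, the
entries of $K^\infty$ are divisible by $q$. Therefore
\[
v^\infty=\sum_{j\geq0}(K^\infty)^jK^0v^0
\]
holds $q$-adically. Now $v^0$ has only finitely many entries, so they are bounded for
$|q|\leq s$. For such $q$, the matrices $K^0$ and $K^\infty$ have norm at most $1/2$ as
operators on $\ell^\infty$. So the right hand side also converges uniformly, and its
entries are holomorphic functions with the same Taylor series as the $v_a$. We conclude
that the $v_a(q)$ are bounded uniformly in $a$ and $|q|\leq s$.

Consequently, \eqref{eq:fixed} holds for these values of $q$, and \eqref{eq:K} yields
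$|v_{a'}(q)|\leq M|q|^{\eta|a'|}$ for $|a'|\geq4m_0$. The finitely many remaining
coefficients are taken care of by choosing $e\geq4\eta m_0$.

b) Put $I^0_t(f,g)=\sum_a(fS)_a(gS)_a$. By Lemma~\ref{lem:V}, this sum is invariant
under mutation as a Laurent series in $q$, hence also as a function of $q$. For
$c\in\Ga^0$, the monomial $X^c$ is a central element of $\cu$ fixed by all mutations.
So the claim follows from
\begin{equation}\label{eq:fourier}
I_t(f,g)=(q^2)_\infty^{\,d}\sum_{c\in\Ga^0}\chi(c)\,I^0_t(X^cf,g).
\end{equation}

c) Put $\om=\sum_i\om_i\in\tilde\Ga$, so that $\pr{\om}{c}=|c|$ for $c\in C$. Let
$a\in\Ga$. For large $m$, the vector $a+m\om$ is dominant, and
\[
g_m=q^{m\pr{a}{\om}}\,X^{a+m\om}\,Z_{-m\om}
\]
belongs to $\ca$. Since $Z_{-m\om}S=SX^{-m\om}$, we have
\[
g_mS=\sum_{c\in C}q^{\pr{a}{c}+2m|c|}\,S_c\,X^{a+c},
\]
where $S_c$ is the coefficient of $X^c$ in $S$. By a), these coefficients are bounded.
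So $g_mS$ tends to $X^a$ in $\ell^1(\Ga)$ as $m\to\infty$. Thus $\ca_qS$ is dense in
$\ell^1(\Ga)$.

The map $\pi$ extends to all series which are absolutely summable on each coset of
$\Ga^0$. It is compatible with left and right multiplication by Laurent polynomials,
because $\pr{a}{b}$ only depends on the cosets of $a$ and $b$. It maps $\ell^1(\Ga)$
continuously to a dense subspace of $\ell^2(\Ga/\Ga^0)$, which proves the density
statement. Since $S$ has real coefficients, we have
\[
H(f,f)=(q^2)_\infty^{\,d}\,\|\pi(fS)\|^2\geq0.
\]
If $\pi(f)=0$, then $\pi(fS)=\pi(f)\pi(S)=0$. Conversely, suppose that $\pi(fS)=0$. By
\eqref{eq:rho}, for each $g\in\cu_q$, we have
\[
\pi(f)\,\pi(gS)=\pi(fgS)=\pi(fS)\,\pi(\iota(\rho(g)))=0.
\]
Each coefficient on the left is a finite linear combination of coefficients of
$\pi(gS)$. Letting $gS$ tend to $1$ in $\ell^1(\Ga)$, we obtain $\pi(f)=0$.
\end{proof}

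\section{Towards a twisted trace on the upper cluster algebra}
\label{s:trace}

By Theorem~\ref{thm:main}, the completion of $\pi(\cu_q)$ for the form $H$ is
$\ell^2(\Ga/\Ga^0)$. Each mutation induces a unitary operator between these spaces
which takes $\pi(S_t)$ to $\pi(S_{t'})$. For the quantization of \cite{GT24, AG25}, one
also wants the adjoint of a left multiplication to be a right multiplication. We prove
this for the cluster algebra $\ca$.

\begin{lemma}\label{lem:rho}
The automorphism $\rho$ commutes with mutation.
\end{lemma}

\begin{proof}
This is a form of the well-known invariance of the Donaldson--Thomas transformation.
We may assume $\mu=\mu_k^+$. Let $f\in\cu$ and $u=\rho(f)$. By \eqref{eq:rho}, we have
$fG=Gp$, where $p=E(y)\iota(u)E(y)^{-1}$. Now $p=\iota(\mu_k^-(u))$ is a Laurent
polynomial. It is regular and $\mu(p)=\iota(u)$. So $\mu(f)\mu(G)=\mu(G)\iota(u)$, and
Proposition~\ref{prop:G} gives
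\[
\mu(f)S_{t'}=S_{t'}\,E(y^{-1})^{-1}\iota(u)E(y^{-1})=S_{t'}\,\iota(\mu(u)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:trace}
Let $t$ have a reddening sequence. For $u\in\ca$ and $f,g\in\cu$, we have
\[
I_t(fu,g)=I_t(f,\rho(u)g),\qquad I_t(uf,g)=I_t(f,g\rho^{-1}(u)).
\]
In particular, $\Tr(g)=I_t(1,g)$ satisfies $\Tr(\rho^2(u)g)=\Tr(gu)$. For real $q$ with
$0<|q|<1$ and $u\in\ca_q$ with $\pi(u)\neq0$, we have $\Tr(\rho(\bar u)u)>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:fourier}, it suffices to prove the two identities for $I^0_t$, and for this
we may assume that $t$ is framed. Since $I_t^0$ is symmetric and $\rho(\ca)=\ca$, the
second identity follows from the first.

The elements $u\in\cu$ which satisfy the first identity for all $f,g$ form a
subalgebra. By Lemma~\ref{lem:rho} and the invariance of $I^0_t$, this subalgebra is
compatible with mutation. Since $\rho$ permutes the cluster monomials, we may thus
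assume that $\rho(u)=X^a$. Put $v=fS$ and $w=gS$. By \eqref{eq:rho}, we have
$fuS=vX^{-a}$. So both sides equal the sum
\[
\sum_b q^{\pr{a}{b}}\,v_{a+b}\,w_b,
\]
term by term. The remaining claims follow by taking $f=1$ and using
Theorem~\ref{thm:main}~c).
\end{proof}

\subsection{The trace identity beyond $\ca$?} Theorem~\ref{thm:trace} applies to all of
$\cu$ whenever $\ca=\cu$. This equality holds for acyclic quivers \cite{BZ05} and for
many quantum cluster algebras from Lie theory \cite{Qin24b}. For an arbitrary
$u\in\cu$, the two sides of the first identity are sums of the same terms, grouped in
two different ways. Both sides converge by Theorem~\ref{thm:main}, but we have not
proved that they agree if $u\notin\ca$. This would follow from the $q$-adic convergence
of $\sum_bq^{\pr{a}{b}}v_{a+b}w_b$ for all $a\in\Ga$ and all $v,w\in\cu S$, which we leave
open.

\end{document}
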